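# Universal dynamics of dissipative solitons induced by weak spatial inhomogeneities and drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spatial inhomogeneities and drift can give dissipative solitons any finite-dimensional dynamics. Suppose that the one-dimensional Swift-Hohenberg equation has a linearly stable soliton, and fix any sufficiently small drift $c\neq0$. Then a static forcing of compact support and size $O(c)$ makes an array of pinned solitons reproduce, to any accuracy and on an attracting invariant manifold, any vector field on any closed manifold. If the gain may also be shaped, no assumption on solitons is needed. Oscillations and Type I and II excitability follow as special cases, together with chaotic attractors of arbitrarily high dimension. The mechanism is a drift-induced mismatch between the wavenumbers of the two tails of a soliton.

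---

Driven dissipative media often support localized states, known as dissipative solitons (DS), which can be written, moved and erased individually [1]. In variational models such as the Swift-Hohenberg equation (SHE) they have no self-sustained dynamics. Parra-Rivas *et al.* [2] found that this changes when a defect holds a DS while a drift drags it. They obtained numerically periodic emission of DS and excitability of Types I and II. The scenario was later extended to Kerr cavities [3] and mapped in detail [4].

Rigorous results on this competition concern a single structure, whose pinning [5] and motion [6] are governed by one scalar equation for its position. With several structures, broken parity is known to make the interactions nonreciprocal [7]. Chaos of interacting DS has been proved for the SHE with a forcing that oscillates in time, and for Ginzburg-Landau equations [8]. Another line of work asks whether a parabolic equation can reproduce prescribed vector fields. The positive answers known to us use several space dimensions [9], a nonlocal term [10], or several fields [11]. The closest is Ref. [12], where kinks coupled through a fast reagent on a two-dimensional strip emulate a neural network. For one local second-order equation in one dimension, a Poincaré-Bendixson theorem excludes such behavior [13].

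Here we show that the equation of Ref. [2] has no such restriction, however weak the drift. The proof has three parts: i) drift allows the two forces between neighboring pinned DS to have opposite signs, ii) an array of DS then reduces to an arbitrary quadratic chain with nearest-neighbor coupling, and iii) such chains reproduce every vector field. Both types of excitability are then obtained with the height of one bump as control parameter.

We consider the SHE in $H^1(\mathbb R)$,

$$
u_t=-(\partial_x^2+k_0^2)^2u+c\,u_x+r(x)u+au^2-gu^3+b(x). \tag{1}
$$

Here $k_0>0$, $g\ne0$, and $b$ and $r-r_0$ are smooth with compact support, where $r_0<0$. We write $\mathcal N(u)=au^2-gu^3$ and $A_c=-(\partial_x^2+k_0^2)^2+c\partial_x+r_0$. Brackets and unlabeled norms refer to $L^2$. The existence of a linearly stable DS means the following.

**(H)** There is a nonzero $U\in H^4$ with $A_0U+\mathcal N(U)=0$, such that $L_U=A_0+\mathcal N'(U)$ has no positive spectrum and its kernel is spanned by $U'$.

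This premise is supported numerically [2,14]. We do not prove it, and part (b) of the theorem below does without it.

Both drift and inhomogeneity are needed. Equation (1) has the form $u_t-cu_x=-\delta E/\delta u$, with $E$ the usual Lyapunov potential. If $c=0$, or if $b=0$ and $r\equiv r_0$, then $dE/dt=-\|u_t-cu_x\|^2$, and all recurrent solutions are stationary. Moreover, for $r\equiv r_0$, multiplying (1) by $u_x$ gives $\|b\|\ge|c|\|u_x\|-\|u_t\|$. A forcing of order $|c|$ is therefore necessary to hold slowly moving DS.

To state the result, fix $k\geq1$. Let $X$ be a smooth vector field on a compact manifold $M$, pointing outward along the boundary if there is one. An invariant manifold is *normally attracting* if transverse perturbations decay exponentially, at a rate exceeding $k$ times any rate of contraction within it. Orbits may leave it through its boundary.

A family of systems *realizes* $X$ if, for each $C^k$ neighborhood of $X$, some member has a normally attracting invariant $C^k$ manifold with two properties. A smooth function of the state maps it diffeomorphically onto $M$. The motion on it, read in $M$ and in a suitable time unit, is generated by a field in that neighborhood.

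**Theorem.** *There are $c_0,C>0$, independent of $k$, $M$ and $X$, such that the following holds for each fixed $c$ with $0<|c|<c_0$.*

*(a) Under (H), the equations (1) with $r\equiv r_0$ and $\sup|b|\le C|c|$ realize every smooth vector field on every closed manifold. The states on the invariant manifold lie uniformly within $C|c|$ of an array $\sum_{j=1}^NU(x-x_j)$.*

*(b) Without (H), the equations (1) with $\sup(|b|+|r-r_0|)\le C$ realize every such vector field.*

We use two standard persistence results. Both also hold with parameters, including derivatives with respect to them.

**(P1)** A compact normally attracting manifold survives $C^k$-small perturbations of a finite-dimensional vector field. The manifold and the motion on it change little in $C^k$ [15].

**(P2)** Consider a smooth system $\dot y=Y(y,v,\epsilon)$, $\epsilon\dot v=Z(y,v,\epsilon)$. Suppose that $Z(y,v_0(y),0)=0$ and that $\partial_vZ$ has its spectrum in the open left half-plane there. Then, over any ball and for small $\epsilon$, there is a slow manifold attracting at a rate of order $1/\epsilon$. The motion on it tends to $Y(y,v_0(y),0)$ in $C^k$ [16]. The same holds, with $v$ in a Hilbert space, for $\dot y=Y(y)+o(1)$, $\epsilon\dot v=\mathcal Bv+o(1)$. Here $\mathcal B$ is sectorial, $\|e^{\mathcal Bt}\|\le Ce^{-\sigma t}$ uniformly in $\epsilon$ with $\sigma>0$, and the remainders tend to zero in $C^{k+1}$ on bounded sets [17].

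Consequently, if a family realizes $X$ and its members are limits of a second family in either sense, the second family realizes $X$ too. In the case of (P2), one applies (P1) inside the slow manifold.

We begin with a single trap, tuned so that the pinned structure has neither a linear nor a quadratic restoring force.

**Lemma 1.** *For small $c\neq0$ there are smooth functions $W_\theta,V_\theta$, supported in a fixed bounded interval and depending smoothly on $\theta$ near $0\in\mathbb R^2$, with the following properties. The operator $L_\theta=A_c+V_\theta$ has a simple real eigenvalue $\lambda(\theta)$, with eigenfunction $\phi_\theta$ and adjoint eigenfunction $\psi_\theta$, normalized by $\|\phi_\theta\|=\langle\psi_\theta,\phi_\theta\rangle=1$. For some $\sigma>0$,*

$$
\langle L_\theta v,v\rangle\le-\sigma\|v\|_{H^2}^2+C\langle\psi_\theta,v\rangle^2. \tag{2}
$$

*With $\Gamma(\theta)=\langle\psi_\theta,(a-3gW_\theta)\phi_\theta^2\rangle$, the map $\theta\mapsto(\lambda,\Gamma)$ is a local diffeomorphism sending $0$ to $0$. Under (H) one can take $V_\theta=\mathcal N'(W_\theta)$ and $\|W_0-U\|_{H^5}\le C|c|$.*

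*Proof.* Assume (H). The simple eigenvalue of $A_c+\mathcal N'(W)$, its eigenfunctions and $\Gamma$ depend smoothly on $(c,W)\in\mathbb R\times H^1$ near $(0,U)$. At that point $\phi=\psi=U'/\|U'\|$. Differentiating the equation for $U$ gives

$$
L_UU''=-\mathcal N''U'^2,\qquad L_UU'''=-3\mathcal N''U'U''-\mathcal N'''U'^3,
$$

where the derivatives of $\mathcal N$ are evaluated at $U$. The first identity and $L_UU'=0$ give $\Gamma=\frac12\langle\phi,\mathcal N''\phi^2\rangle=0$.

Now vary $W$ in a direction $\zeta$. Then $L_U\,d\phi=\phi\,d\lambda-\mathcal N''\zeta\phi$, and the two identities yield

$$
d\lambda=\langle\mathcal N''\phi^2,\zeta\rangle=-\frac{\langle L_UU'',\zeta\rangle}{\|U'\|^{2}},
$$

$$
d\Gamma=\tfrac12\langle\mathcal N'''\phi^3,\zeta\rangle+\tfrac32\langle\mathcal N''\phi^2,d\phi\rangle=-\frac{\langle L_UU''',\zeta\rangle}{2\|U'\|^{3}}.
$$

These functionals are independent. Otherwise $U',U'',U'''$ would be linearly dependent, which the Fourier transform excludes. Choose $\zeta_1,\zeta_2\in C_c^\infty$ on which they are independent, and choose $U_c\in C_c^\infty$ with $\|U_c-U\|_{H^5}\le|c|$. Put $W=U_c+\theta_1\zeta_1+\theta_2\zeta_2$. The implicit function theorem gives a nondegenerate zero of $(\lambda,\Gamma)$ at $\theta=O(c)$, which we take as the new origin.

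Without (H), set $V=\theta_1\zeta_1$, where $\zeta_1\ge0$ has unit integral and support in $[-\ell,\ell]$. At $c=0$ the top of the spectrum is negative for $\theta_1=0$. Testing with a function equal to $1$ on $[-1,1]$ shows that it reaches zero at a value of $\theta_1$ bounded independently of $\ell\le1$. If $v(0)=0$, then $\langle\zeta_1v,v\rangle\le\ell\|v'\|^2$. For small $\ell$ the quadratic form is thus negative definite on a subspace of codimension one, so the zero eigenvalue is simple. Also $\partial\lambda/\partial\theta_1=\langle\zeta_1\phi,\phi\rangle>0$.

Take $W=\theta_2\zeta_2$ with $\langle\phi^3,\zeta_2\rangle\ne0$. Then $\lambda$ is independent of $\theta_2$, while $\Gamma$ is a nonconstant affine function of it. This gives a nondegenerate zero, which persists for small $c$.

In both cases (2) holds at the unperturbed point by the spectral gap and Gårding's inequality. It persists because $\langle cv_x,v\rangle=0$, while $V$ and $\psi$ change little. ∎

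The profile $W_\theta$ is an exact steady state of (1), with linearization $L_\theta$, for the *trap*

$$
r-r_0=V_\theta-\mathcal N'(W_\theta),\qquad b=-A_cW_\theta-(r-r_0)W_\theta-\mathcal N(W_\theta). \tag{3}
$$

Under (H), this trap has $r\equiv r_0$ and $\sup|b|=O(|c|+|\theta|)$.

The role of the drift appears in the tails. Solutions $e^{\nu x}$ of $A_cv=0$ satisfy $(\nu^2+k_0^2)^2-c\nu-r_0=0$. For small $c$ the roots are neither real nor imaginary, and their sum is zero. They are therefore $-\kappa\pm i\omega_+$ and $\kappa\pm i\omega_-$, with $\kappa,\omega_\pm>0$. Comparing the coefficients of $\nu$ gives

$$
\omega_+^2-\omega_-^2=\frac{c}{2\kappa}. \tag{4}
$$

The two tails decay at the same rate, but their wavenumbers differ whenever $c\ne0$. From now on $c$ is fixed, and constants in estimates may depend on it.

Dropping the index $\theta=0$, define $J_\pm(d)=\langle V\psi,\phi(\cdot\pm d)\rangle$. These are the linear couplings to a neighbor at distance $d$ on the left ($+$) and on the right ($-$).

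**Lemma 2.** *Given finitely many real numbers $\Pi_j\ne0$, for all small $\delta>0$ there are distances $d_j=\kappa^{-1}\ln(1/\delta)+O(1)$ such that*

$$J_+(d_j)J_-(d_j)=\delta^2\Pi_j,$$

*with $|J_\pm(d_j)|/\delta$ bounded above and away from zero.*

*Proof.* Let $\nu=-\kappa+i\omega_+$. To the right of the trap, $\phi=\mathrm{Re}(C_1e^{\nu x})$. Here $C_1\neq0$, since a solution of a linear ODE that vanishes on a half-line vanishes identically. For large $d$,

$$J_+(d)=\mathrm{Re}(C_1Ie^{\nu d}),\qquad I=\int V\psi\,e^{\nu x}dx .$$

The Green function $\mathcal G$ of $-A_c$ equals $\mathrm{Re}(C_2e^{\nu x})$ for $x>0$, and $\psi(y)=\int\mathcal G(x-y)V(x)\psi(x)\,dx$. Hence $\psi(y)=\mathrm{Re}(C_2Ie^{-\nu y})$ to the left of the trap, which forces $I\ne0$. The same argument applies to $J_-$, so

$$
J_\pm(d)=a_\pm e^{-\kappa d}\cos(\omega_\pm d+\vartheta_\pm),\qquad a_\pm>0 .
$$

Let $P(d)$ be the product of the two cosines. By (4), the averages of $P$ and $P^2$ over long intervals tend to $0$ and $1/4$, uniformly in the position of the interval. If $P\le1/8$ throughout an interval, then $(1/8-P)(1+P)\ge0$ there, although its average tends to $-1/8$. The same holds for $-P$. Thus every interval of some fixed length contains points with $P>1/8$ and points with $P<-1/8$.

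Take the interval whose right endpoint satisfies $a_+a_-e^{-2\kappa d}=8\delta^2\max_j|\Pi_j|$. The intermediate value theorem gives each $d_j$ in it. There $|J_\pm|\le C\delta$, and the value of the product gives the lower bounds. ∎

Thus the product of the two couplings can be negative, which is impossible in a gradient system. Arrays of traps then produce any *chain*

$$
\dot y_j=\mu_j+\lambda_jy_j+q_jy_j^2+\alpha_jy_{j+1}+\beta_jy_{j-1},\qquad 1\le j\le N, \tag{5}
$$

where $y_0=y_{N+1}=0$ and $\alpha_j\beta_{j+1}\ne0$ for $1\le j<N$.

**Proposition 1.** *Every chain (5) is a limit, in the sense of (P2), of equations (1) with $N$ traps. Each $\mu_j$ enters only through the height of one bump in $b$.*

*Proof.* Apply Lemma 2 with $\Pi_j=\alpha_j\beta_{j+1}$, and place the traps at points with $x_{j+1}-x_j=d_j$. Put $S_1=1$ and $S_{j+1}=S_j\delta\alpha_j/J_-(d_j)$. The $|S_j|$ are bounded above and away from zero, and

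$$
\frac{S_{j+1}}{S_j}J_-(d_j)=\delta\alpha_j,\qquad \frac{S_j}{S_{j+1}}J_+(d_j)=\delta\beta_{j+1}. \tag{6}
$$

By Lemma 1, we can choose $\theta_j=O(\delta^{1/3})$ with $\lambda(\theta_j)=\delta\lambda_j$ and $\Gamma(\theta_j)=\delta^{1/3}q_j/S_j$. Let $W_j,V_j,\phi_j,\psi_j$ be the corresponding functions centered at $x_j$.

The traps (3) have disjoint supports, so $\bar u=\sum W_j$ is an exact steady state of their superposition. Its linearization is $\mathcal L=A_c+\sum V_j$. Add to $b$ the term $\delta^{5/3}\sum S_j\mu_jb_*(x-x_j)$, where $b_*$ is a fixed smooth bump with $\langle\psi,b_*\rangle=1$.

The tail exponents of $\phi_j,\psi_j$ differ from those at $\theta=0$ by $O(\delta)$, and their amplitudes by $O(\delta^{1/3})$. Since $d_j=O(\ln(1/\delta))$, it follows that

$$
\langle\psi_i,\phi_j\rangle=\delta_{ij}+O(\delta\ln(1/\delta)),\qquad \|\mathcal L\phi_j\|_{H^1}+\|\mathcal L^*\psi_j\|_{H^1}=O(\delta).
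$$

Use also $\mathcal L\phi_j=\delta\lambda_j\phi_j+\sum_{l\ne j}V_l\phi_j$. Up to $o(\delta)$, the matrix $\langle\psi_i,\mathcal L\phi_j\rangle$ is then tridiagonal. Its entries are $\delta\lambda_j$ at $(j,j)$, $J_-(d_j)$ at $(j,j+1)$ and $J_+(d_j)$ at $(j+1,j)$.

Write

$$
u=\bar u+\delta^{2/3}\sum_jS_jy_j\phi_j+\delta^{7/6}v,\qquad\langle\psi_j,v\rangle=0\ \text{ for all } j .
$$

The nonlinear terms are $(a-3g\bar u)(u-\bar u)^2-g(u-\bar u)^3$. Pair (1) with $\psi_i$ and divide by $\delta^{2/3}S_i$. By (6), the linear terms in $y$, the bumps and the term $\phi_i^2$ give $\delta$ times the right side of (5), up to $o(\delta)$. The remaining contributions are also $o(\delta)$:

- $O(\delta^{3/2})$ from $\mathcal Lv$;
- $O(\delta^{5/3}\ln(1/\delta))$ from the other products $\phi_j\phi_l$;
- $O(\delta^{7/6})$ from quadratic terms containing $v$;
- $O(\delta^{4/3})$ from cubic terms.

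Let $Q$ be the projection onto the space of $v$ along the $\phi_j$. Applying it to (1) gives $v_t=\mathcal Bv+O(\delta^{1/6})$ in $H^1$, with $\mathcal B=Q\mathcal L$. All remainders are polynomials in $(y,v)$ on the algebra $H^1$, so their derivatives obey the same bounds.

It remains to bound the semigroup. Choose cutoffs with $\sum\chi_j^2=1$, with $\chi_j=1$ within $\min_l d_l/3$ of $x_j$, and with derivatives tending to zero as $\delta\to0$. Then

$$
\langle\mathcal Lv,v\rangle=\sum_j\langle(A_c+V_j)\chi_jv,\chi_jv\rangle+o(1)\|v\|_{H^2}^2,
$$

and $\langle\psi_j,\chi_jv\rangle=o(1)\|v\|$. Also $\|(\mathcal B-\mathcal L)v\|\le C\delta\|v\|$, by the bound on $\mathcal L^*\psi_j$. Hence (2) gives $\langle\mathcal Bv,v\rangle\le-\frac\sigma2\|v\|^2$, and $e^{\mathcal Bt}$ decays uniformly in $L^2$.

The operator $\mathcal B-A_c$ is uniformly bounded on $L^2$, and $\|e^{A_ct}\|_{L^2\to H^1}\le Ct^{-1/4}e^{r_0t/2}$. Duhamel's formula therefore gives uniform exponential decay in $H^1$. In the time $\delta t$ the system has the form required by (P2), with $\epsilon=\delta$. ∎

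We now turn to the dynamics of chains. Only one variable crosses each bond in each direction, so we encode the whole state in the derivatives of a single signal. Consider

$$
z^{(n)}=f(z,\dot z,\dots,z^{(n-1)})+h, \tag{7}
$$

where $h$ is a parameter. The next lemma uses the Gramian feedback of linear control theory [18].

**Lemma 3.** *Let $M$ be closed, and let $z:M\to\mathbb R$ be such that $\iota=(z,Xz,\dots,X^{n-1}z)$ is an embedding. Then, for some smooth $f$ and $h=0$, $\iota(M)$ is a normally attracting invariant manifold of (7), with motion $X$.*

*Proof.* Extend $X^nz$ from $\iota(M)$ to a smooth function $f_0$ on $\mathbb R^n$. For $f=f_0$ the manifold is invariant, with motion $X$. In an orthonormal normal frame along an orbit, the linearized flow modulo tangent vectors is $\dot v=\mathsf A(t)v$, with propagator $\Psi(t,s)$. Let $e(t)$ be the normal component of the last coordinate vector. For $\Lambda>0$ put

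$$
\Omega(t)=\int_t^{t+1}e^{-2\Lambda(s-t)}\,\Psi(t,s)e(s)\,[\Psi(t,s)e(s)]^T ds .
$$

This defines a smooth field of symmetric operators on the normal bundle.

It is positive definite. Indeed, a null vector would give a solution of the adjoint equations $\dot p_i=-p_{i-1}-p_n\partial_if_0$, with $p_0=0$, for which $p_n$ vanishes on an interval. Then $p_{n-1},\dots,p_1$ vanish in turn.

Differentiation gives $\dot\Omega\ge\mathsf A\Omega+\Omega\mathsf A^T+2\Lambda\Omega-ee^T$. Near $\iota(M)$ set $f=f_0-e^T\Omega^{-1}v$, where $v$ is the normal displacement. The motion on $\iota(M)$ is unchanged, and the normal linearization becomes $\dot v=(\mathsf A-ee^T\Omega^{-1})v$. Therefore

$$
\frac d{dt}\,v^T\Omega^{-1}v\le-2\Lambda\,v^T\Omega^{-1}v .
$$

Taking $\Lambda$ large proves the claim. ∎

**Proposition 2.** *If (7) has a compact normally attracting invariant manifold with motion $X$, then the chains (5) realize $X$. The parameter $h$ enters only one coefficient $\mu_j$, and does so affinely.*

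*Proof.* By (P1) we may take $f$ polynomial. Write $D=d/dt$, and call the total number of derivatives in a monomial its *weight*. We take four successive limits, fixing the parameters of each before choosing those of the next.

*i) Raising the order.* Choose an odd integer $w\geq n$ that bounds the weights in $f$, and put $m=w+2$. As $\Lambda\to\infty$, the equation

$$(1+D/\Lambda)^{m-n}z^{(n)}=f+h$$

has (7) as its limit (P2). The fast variables are $(1+D/\Lambda)^iz^{(n)}$ for $0\le i<m-n$.

Fix $\Lambda$ large and let $\tau=m/[(m-n)\Lambda]$. The polynomials $(1+\tau D)^m$ and $\tau^m(D+\Lambda)^{m-n}D^n$ have the same two leading terms. The equation thus becomes

$$
(1+\tau D)^mz=G+\tilde h . \tag{8}
$$

Here $\tilde h$ is affine in $h$, and $G$ is a polynomial in $z$ and its derivatives, with no constant term and with all weights at most $w$.

*ii) A ladder.* We obtain (8) from a system with a forward lane $\xi_j$ and a return lane $p_j$:

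$$
\begin{aligned}
\tau_0\dot\xi_0&=-\xi_0+p_1,\\
\tau_j\dot\xi_j&=-\xi_j+\gamma_j\xi_j^2+\xi_{j-1},\\
\tau_j\dot p_j&=(2\gamma_j\xi_j-1)p_j+p_{j+1}+F_j(\xi_j).
\end{aligned} \tag{9}
$$

The rungs are $1\le j\le R$, with $p_{R+1}=0$, $\tau_j>0$ and polynomials $F_j$. In this step all $\gamma_j$ vanish.

Give $\xi_0$ and the first $(m-1)/2$ rungs the time constant $\tau$. Set $F_j=0$ on these rungs, except $F_j=\tilde h$ on the last one, whose forward variable we call $z$. These $m$ variables are linearly equivalent to $z,\dots,z^{(m-1)}$. They obey $(1+\tau D)^mz=p+\tilde h$, where $p$ is the return variable of the next rung.

Renumber the remaining rungs $i=1,2,\dots$, and give them time constants $\epsilon t_i$. As formal series in $\epsilon$,

$$
\xi_i=H_i(\epsilon D)z,\qquad p=\sum_iH_i(\epsilon D)F_i(\xi_i),\qquad H_i(s)=\prod_{l\le i}(1+t_ls)^{-1}.
$$

This is a sum of filter-nonlinearity-filter cascades, as used to approximate Volterra series [19]. Our filters are constrained, so we check that they suffice.

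Polynomials of degree $d\geq1$ in $z$ and its derivatives correspond bijectively to symmetric polynomials in $s_1,\dots,s_d$, by symmetrizing $z^{(i_1)}\cdots z^{(i_d)}\mapsto s_1^{i_1}\cdots s_d^{i_d}$. Weight becomes degree, and $D$ becomes multiplication by $\sum s_j$. If $H(s)=\exp\sum_{l\ge1}\eta_ls^l$, the symbol of $H(D)[H(D)z]^d$ is

$$
\exp\sum_{l\ge1}\eta_lP_l,\qquad P_l=\Big(\sum_js_j\Big)^l+\sum_js_j^l .
$$

Since $\sum_j s_j^l=P_l-(P_1/2)^l$, the $P_l$ generate all symmetric polynomials. Truncate at degree $w$. The symbol is then a polynomial in $\eta=(\eta_1,\dots,\eta_w)$ whose coefficients are, up to nonzero factors, the monomials in the $P_l$. Hence, as $\eta$ ranges over any open set, the symbols span all symmetric polynomials of degree at most $w$.

Appending $w$ rungs adds $(-1)^ll^{-1}\sum_it_i^l$ to $\eta_l$. By the Vandermonde determinant, these increments fill an open set. We can therefore enlarge the span of the symbols until it is complete. Finitely many rungs achieve this for every degree $d$ occurring in $G$.

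Let $G_{d,l}$ be the part of $G$ with degree $d$ and weight $l$. There are now numbers $F_{i,d,l}$ such that

$$\sum_iF_{i,d,l}H_i(\epsilon D)[H_i(\epsilon D)z]^d=\epsilon^lG_{d,l}+O(\epsilon^{w+1}).$$

Set $F_i=\epsilon^{-w}\tilde F_i$, with $\tilde F_i(\xi,\epsilon)=\sum_{d,l}\epsilon^{w-l}F_{i,d,l}\xi^d$. Formally, $p=G+O(\epsilon)$.

To justify this, let $\hat\xi_i$ and $\hat p_i$ be the formal series for $\xi_i$ and $\epsilon^wp_i$, truncated after order $\epsilon^w$. They involve only $z,\dots,z^{(w)}$, and $\hat p_1=\epsilon^wG$. Change variables by

$$\xi_i=\hat\xi_i+\epsilon^we_i,\qquad\epsilon^wp_i=\hat p_i+\epsilon^w\pi_i .$$

Then $p=G+\pi_1$ exactly, and, with $e_0=0$,

$$
\epsilon t_i\dot e_i=-e_i+e_{i-1}+O(\epsilon),\qquad
\epsilon t_i\dot\pi_i=-\pi_i+\pi_{i+1}+\partial_\xi\tilde F_i(z,0)e_i+O(\epsilon).
$$

The remainders are $\epsilon$ times polynomials in $\epsilon$, the $e_i$ and $z,\dots,z^{(w+1)}$. These derivatives are state variables, because $w+1=m-1$. The fast Jacobian is triangular with diagonal entries $-1/t_i$. Thus (8) is the limit (P2) of the ladder.

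*iii) Making every $F_j$ constant.* Suppose that a rung carries a polynomial $F$ of degree $K-1\geq1$. Remove $F$, and insert after this rung $K$ new rungs with $\gamma_i=\gamma$, constants $F_1,\dots,F_K$, and a common time constant tending to zero.

Let $\Phi(s)=s+s^2+\cdots$ be the small root of $\Phi-\Phi^2=s$, and let $\Phi_i$ be its $i$th iterate. For small $\gamma$, the new rungs have a triangular Jacobian with negative diagonal. In the limit (P2) they transmit the signals

$$
\xi\mapsto\gamma^{-1}\Phi_K(\gamma\xi),\qquad p\mapsto\Phi_K'(\gamma\xi)\,p+\sum_{i=1}^KF_i\Phi_i'(\gamma\xi).
$$

Write $\Phi_i(s)=\sum_{l\ge0}a_l(i)s^{l+1}$, so that $a_0=1$. The relation $\Phi_{i+1}=\Phi_i\circ\Phi$ shows that $a_l(i+1)-a_l(i)$ equals $l\,a_{l-1}(i)$ plus a fixed combination of $a_0(i),\dots,a_{l-2}(i)$. By induction, $a_l$ is a monic polynomial of degree $l$ in $i$. The matrix $[a_l(i)]$, with $0\le l<K$ and $1\le i\le K$, is therefore invertible.

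We can thus choose $F_i=O(\gamma^{1-K})$ so that $\sum_iF_i\Phi_i'(\gamma\xi)$ has Taylor polynomial $F(\xi)$ through degree $K-1$. The remainder is $O(\gamma)$ in $C^k$ on bounded sets. As $\gamma\to0$, the transmitted signals tend to $\xi$ and $p+F(\xi)$, and (P1) applies. We may therefore assume that all $F_j$ in (9) are constants.

*iv) Unfolding the ladder.* We recover the return lane as the difference between a free and a weakly forced copy of one chain, a device reminiscent of equilibrium propagation [20]. For $\rho>0$ consider, on the sites $-R,\dots,R$,

$$
\begin{aligned}
\tau_0\dot y_0&=-y_0+\rho^{-R}(y_1-y_{-1}),\\
\tau_j\dot y_{-j}&=-y_{-j}+\gamma_jy_{-j}^2+y_{-(j-1)}+\rho\,y_{-(j+1)},\\
\tau_j\dot y_{j}&=-y_{j}+\gamma_jy_{j}^2+y_{j-1}+\rho\,y_{j+1}+\rho^{R+1-j}F_j ,
\end{aligned}
$$

with $1\le j\le R$ and $y_{\pm(R+1)}=0$. This is a chain (5).

Put $\xi_j=y_{-j}$ and $p_j=(y_j-y_{-j})/\rho^{R+1-j}$, so that $p_0=0$. We obtain (9), with the additional terms $\rho\xi_{j+1}$ in the equation for $\xi_j$, $j\geq1$, and $\rho p_{j-1}+\gamma_j\rho^{R+1-j}p_j^2$ in the equation for $p_j$. These vanish as $\rho\to0$, so (P1) applies. Throughout, $h$ has entered only the constant $\tilde h$ of one rung. ∎

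The final chain has exactly one bond with a negative coupling product, the one between sites $-1$ and $0$. A single bond of this kind is enough for universality.

*Proof of the Theorem.* By Theorem 3 of Takens [21], for generic smooth pairs $(X,z)$ on a closed manifold, the map $\iota$ of Lemma 3 is an embedding when $n=2\dim M+1$. After an arbitrarily small change of $X$, we apply Lemma 3, Proposition 2 and Proposition 1, in this order.

The threshold $c_0$ comes only from Lemma 1 and the root configuration preceding (4), so it does not depend on the target. The traps have disjoint supports, and $\delta$ is chosen after $c$ and $N$. The stated bounds on $b$, $r$ and $u$ therefore follow from (3) and Lemma 1, with $C$ independent of $N$. ∎

Excitability is classified by the bifurcation that creates the oscillations [22]. Both types occur for every $0<|c|<c_0$, in either case of the theorem. Indeed, Propositions 1 and 2 reproduce the whole family (7), with $h$ controlling the height of one bump. Below we take $k\ge5$.

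For Type II, use the van der Pol equation $\ddot z=(1-z^2)\dot z-\epsilon_0(z-h)$, with $\epsilon_0>0$ small and fixed. It has a nondegenerate supercritical Hopf bifurcation at $h=1$, with finite period $2\pi/\sqrt{\epsilon_0}$. For $h$ slightly above $1$ it is excitable, with a quasi-threshold [22].

To apply Proposition 2, change $f$ to $\dot z-z$ far from the region of interest. Take for $M$ a large ellipse $z^2-z\dot z+\dot z^2\le\text{const}$, whose boundary the flow crosses outward. The Hopf bifurcation, the stable rest state and any given excursion returning to it all survive a small $C^k$ error. They therefore occur in (1).

For Type I, take $X=(1-\cos\vartheta)\partial_\vartheta$ on the circle and $z=\sin\vartheta$. The map

$$\iota=\big(\sin\vartheta,\ \cos\vartheta\,(1-\cos\vartheta)\big)$$

is an embedding. Distinct points with equal $z$ have second coordinates differing by $2\cos\vartheta\ne0$, and the second coordinate has nonzero derivative where $\cos\vartheta=0$.

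Lemma 3 gives a planar equation (7) with an attracting invariant circle, whose only equilibrium is the origin. There $f_z=0$ and $f_{\dot z}<0$. Invariance of the curve $\dot z=z^2/2+O(z^3)$ gives $f_{zz}=-f_{\dot z}\ne0$. Hence $h$ unfolds a nondegenerate saddle-node on an invariant circle, and the same bifurcation occurs in (1) at some $h_*$.

On one side of $h_*$ there is a stable cycle whose period diverges as $|h-h_*|^{-1/2}$. On the other side, a stable state and a saddle lie at a distance of order $|h-h_*|^{1/2}$. A perturbation along the circle past the saddle causes a full turn before the system returns to rest.

Two DS already suffice for oscillations. With $z=y_1$, the chain

$$\dot y_1=-2y_1-\tfrac12y_1^2+y_2,\qquad\dot y_2=\mu_2+2y_2+\beta_2y_1$$

becomes $\ddot z=\mu_2+(4+\beta_2)z+z^2-z\dot z$. This is the Takens-Bogdanov normal form, which has a stable hyperbolic cycle between its Hopf and saddle-loop lines [23]. Proposition 1 transfers that cycle to (1).

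Larger arrays go beyond the regimes of Refs. [2–4]. By structural stability, every hyperbolic attractor of a flow on a closed manifold occurs, up to orbit equivalence, as an attractor of (1). Suspensions of hyperbolic torus automorphisms give chaotic attractors with arbitrarily many unstable directions. These attractors persist under sufficiently small $H^1$ changes of $b$, which only add to the remainders in Proposition 1.

In summary, an arbitrarily weak drift and a static forcing of the same order make stable DS of the SHE dynamically universal. Without either ingredient, all recurrent states are stationary. The argument rests on the wavenumber mismatch (4) and on the universality of quadratic chains, which is independent of the SHE. The defects are designed for each target, and we give no bound on their number. The resulting motions are small and slow, with amplitude of order $\delta^{2/3}$ and time scale $1/\delta$. The large-amplitude emission of DS from a single Gaussian defect seen in Ref. [2] is not covered by our proof.

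---

[1] N. Akhmediev and A. Ankiewicz (eds.), *Dissipative Solitons* (Springer, 2005).

[2] P. Parra-Rivas, D. Gomila, M. A. Matías, and P. Colet, Phys. Rev. Lett. **110**, 064103 (2013).

[3] P. Parra-Rivas *et al.*, arXiv:1410.1790.

[4] P. Parra-Rivas, D. Gomila, M. A. Matías, P. Colet, and L. Gelens, Phys. Rev. E **93**, 012211 (2016).

[5] L. Bengel, D. Pelinovsky, and W. Reichel, SIAM J. Math. Anal. **56**, 3679 (2024).

[6] L. Bengel, arXiv:2607.26617.

[7] J. Javaloyes *et al.*, arXiv:1603.01054; B. Garbin *et al.*, arXiv:1710.01017.

[8] S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009); D. Turaev and S. Zelik, arXiv:1002.3406.

[9] P. Poláčik, J. Differential Equations **89**, 244 (1991); **119**, 24 (1995).

[10] B. Fiedler and P. Poláčik, Proc. Roy. Soc. Edinburgh A **115**, 167 (1990).

[11] S. A. Vakulenko, Adv. Differential Equations **5**, 1139 (2000).

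[12] S. A. Vakulenko, I. Sudakow, J. Reinitz, and D. Grigoriev, arXiv:2109.01245.

[13] B. Fiedler and J. Mallet-Paret, Arch. Rational Mech. Anal. **107**, 325 (1989).

[14] J. Burke and E. Knobloch, Chaos **17**, 037102 (2007). For progress toward a computer-assisted proof, see M. Beck, J. Jaquette, and H. Pieper, arXiv:2510.24417.

[15] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); M. Hirsch, C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977).

[16] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[17] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chaps. 6 and 9; S.-N. Chow and K. Lu, J. Differential Equations **74**, 285 (1988).

[18] V. H. L. Cheng, IEEE Trans. Automat. Control **24**, 641 (1979).

[19] M. J. Korenberg, Ann. Biomed. Eng. **19**, 429 (1991).

[20] B. Scellier and Y. Bengio, Front. Comput. Neurosci. **11**, 24 (2017).

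[21] F. Takens, Lecture Notes in Math. **898**, 366 (1981); see also J.-P. Gauthier, H. Hammouri, and I. Kupka, Proc. 30th IEEE Conf. on Decision and Control, 1483 (1991).

[22] E. M. Izhikevich, *Dynamical Systems in Neuroscience* (MIT Press, 2007).

[23] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004), Sec. 8.4.
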